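\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BL}{\mathbb{L}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Reflected BSDEs with monotone generator:\\ a short proof by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klimsiak's criterion for the existence of
$\BL^p$-solutions of reflected BSDEs with continuous barrier and monotone
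generator, together with uniqueness and convergence of the penalization
scheme. The cases $p>1$ and $p=1$ are treated at once. The a priori bounds
come from Tanaka's formula, and uniform convergence from optional stopping.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words:} reflected BSDE, monotone generator,
penalization, optional stopping.}}

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $B$ with augmented
filtration $\{\FF_t\}$. Given a terminal value $\xi$, a generator $f$ and a
continuous barrier $L$, the reflected backward stochastic differential
equation RBSDE$(\xi,f,L)$ asks for adapted processes $Y,Z,K$ such that
\begin{equation}\label{rbsde}
\left\{
\begin{array}{l}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^TZ_s\,dB_s,\quad t\in[0,T],
\smallskip\\
Y\ge L,\quad \int_0^T(Y_t-L_t)\,dK_t=0,\smallskip\\
K\text{ is continuous and increasing},\quad K_0=0.
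\end{array}
\right.
\end{equation}

El Karoui et al.\ \cite{EKPPQ} solved this problem for Lipschitz generators
and square-integrable data, and Hamad\`ene and Popier \cite{HP} for data in
$\BL^p$, $1<p<2$. If $f$ is only monotone in $y$, the growth of $f$ has to be
tied to the size of $L$. Sufficient conditions were given in \cite{LMX,RS},
and Klimsiak \cite[Theorems 5.3 and 6.4]{Kl} found the exact one. An
$\BL^p$-solution, $p\ge1$, exists if and only if $L$ lies below a suitably
integrable semimartingale $X$ with $\int_0^Tf^-(t,X_t,0)\,dt\in\BL^p$. It is
then the limit of the solutions of the penalized equations
\begin{equation}\label{pen}
Y^n_t=\xi+\int_t^TF^n_s\,ds+K^n_T-K^n_t-\int_t^TZ^n_s\,dB_s,
\qquad K^n_t=n\int_0^t(L_s-Y^n_s)^+\,ds,
\end{equation}
where $F^n_t=f(t,Y^n_t,Z^n_t)$.

The proof in \cite{Kl} first solves an auxiliary BSDE to get a common
majorant of the $Y^n$. It then uses weak compactness and a lemma of Peng
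\cite{Peng} to show that $\lim Y^n$ is c\`adl\`ag, Dini's theorem to control
$(L-Y^n)^+$, and It\^o's formula for $|Y^n-Y^m|^p$ to get uniform convergence.
For $p=1$ the argument is repeated along a localizing sequence. Later proofs
aim at greater generality. The paper \cite{Kl2} covers two irregular barriers
by extending Peng's monotone limit theorem. Fan weakens the hypotheses on $f$,
for $p>1$ in \cite{Fan1} and for $p=1$ in \cite{Fan2}, and again works with a
common majorant.

The purpose of this note is to prove Klimsiak's theorem without any of the
steps just listed. Two observations replace them. First, $K^n$ acts only when
$Y^n<X$, so it pushes $Y^n$ towards $X$, as does the monotone part of $f$.
Hence Tanaka's formula for $|Y^n-X|$ bounds $Y^n$, $Z^n$, $K^n$ and $F^n$
simultaneously. Second, $Y^n$ cannot stay below $L-n^{-1/2}$ for longer than
$n^{-1/2}K^n_T$. Stopping at the end of such an excursion shows that
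$(L-Y^n)^+$ is small, and one more stopping shows that $Y^m-Y^n$ is uniformly
small. This step (Proposition \ref{conv}) involves only first moments and
needs nothing of the $F^n$ but uniform integrability, so it is the same for
all $p\ge1$. Apart from textbook stochastic calculus, we quote only the
existence theorem for nonreflected equations, which is needed, as in
\cite{Kl}, to define the scheme \eqref{pen}.

Several ingredients are borrowed. Rozkosz and S{\l}omi\'nski \cite{RS}
estimate $Y^n$ by subtracting a majorant of the barrier, in their case
$\sup_{s\le t}L^+_s$. Tanaka's formula is used to bound $K$ in \cite{RS} and
\cite[Remark 5.4]{Kl}, and to bound the generator in \cite[Remark 6.3]{Kl};
Lemma \ref{tanaka} merges these computations. Lemma \ref{sub}(i) and the use
of (Z) in Proposition \ref{comp} follow \cite{BDHPS}. Stopping when a process
comes close to the obstacle is a familiar device of optimal stopping
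\cite{EK}, and the final passage to the limit in $Z^n,K^n$ is the usual one.
We have not found Proposition \ref{conv} or its proof in the literature.

Section \ref{s2} fixes the setting and Section \ref{s3} contains the
estimates. Comparison and uniform convergence are proved in Section \ref{s4},
and the theorem in Section \ref{s5}.

\section{Notation and hypotheses}\label{s2}

All processes are progressively measurable, $\TT$ is the set of stopping times
with values in $[0,T]$, and $Y^*=\sup_{t\le T}|Y_t|$. A process $Y$ is of
class (D) if $\{Y_\tau:\tau\in\TT\}$ is uniformly integrable. We write $\SM$
for the continuous processes and $M$ for the $\BR^d$-valued processes with
$\int_0^T|Z_t|^2dt<\infty$ a.s. For $r>0$ put
\[
\|\eta\|_r=(E|\eta|^r)^{1/r},\qquad \|Y\|_{\SM^r}=\|Y^*\|_r,\qquad
\|Z\|_{M^r}=\Big\|\Big(\int_0^T|Z_t|^2dt\Big)^{1/2}\Big\|_r .
\]
These (quasi-)norms define the complete spaces $\BL^r$, $\SM^r\subset\SM$ and
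$M^r\subset M$. The continuous processes $V$ of finite variation $|V|$ with
$V_0=0$ form the class $\VV_c$, and the increasing ones form $\VV^+_c$. We
write $\VV^p_c$, $\VV^{+,p}_c$ if moreover $|V|_T\in\BL^p$. Constants $c$ may
change from line to line.

Let $p\ge1$. \emph{Throughout, $q=p$ if $p>1$. If $p=1$, a statement involving
$q$ is asserted for every $q\in(0,1)$.} With this convention let
\[
\EE^p=\{(Y,Z)\in\SM^q\times M^q:\ Y\text{ is of class (D)}\}.
\]
For $p>1$ this is just $\SM^p\times M^p$. For $p=1$ the condition $Y\in\SM^q$
is redundant. Indeed, stopping $Y\in\SM$ when $|Y|$ reaches $a$ gives
$aP(Y^*\ge a)\le\sup_{\tau}E|Y_\tau|$, whence
\begin{equation}\label{weak}
\|Y\|_{\SM^r}\le c_r\sup_{\tau\in\TT}E|Y_\tau|,\qquad 0<r<1.
\end{equation}

The variable $\xi$ is $\FF_T$-measurable, and
$f:[0,T]\times\Omega\times\BR\times\BR^d\to\BR$ is measurable for the product
of the progressive and Borel $\sigma$-fields. The hypotheses are those of
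\cite{Kl}. They are understood a.s., for all values of the arguments.
\begin{enumerate}
\item[(H1)] $\xi$ and $\int_0^T|f(t,0,0)|\,dt$ belong to $\BL^p$.
\item[(H2)] $|f(t,y,z)-f(t,y,z')|\le\lambda|z-z'|$ for some $\lambda>0$.
\item[(H3)] $y\mapsto f(t,y,z)-\mu y$ is nonincreasing for some $\mu\in\BR$.
\item[(H4)] $y\mapsto f(t,y,z)$ is continuous.
\item[(H5)] $\int_0^T\sup_{|y|\le r}|f(t,y,0)-f(t,0,0)|\,dt<\infty$ for all
$r>0$.
\item[(H6)] $L\in\SM$ and $L_T\le\xi$.
\item[(H7)] There is a process $X=X_0+V+\int_0^\cdot H\,dB$, with
$(X,H)\in\EE^p$ and $V\in\VV^p_c$, such that $X\ge L$ and
$\int_0^Tf^-(t,X_t,0)\,dt\in\BL^p$.
\item[(Z)] $|f(t,y,z)-f(t,y,0)|\le\gamma(g_t+|y|+|z|)^\alpha$ for some
$\alpha\in(0,1)$, $\gamma\ge0$ and some process $g\ge0$ with
$E\int_0^Tg_t\,dt<\infty$.
\end{enumerate}
By martingale representation, (H7) is condition (H7) of \cite{Kl} if $p>1$ and
condition (H7*) of \cite{Kl} if $p=1$. We write (H) for (H1)--(H5), together
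with (Z) when $p=1$.

\emph{In all proofs we take $\mu=0$, so that $f$ is nonincreasing in $y$.} To
reduce to this case, multiply $Y,Z,L,X,H,dK$ by $e^{\mu t}$ and $\xi$ by
$e^{\mu T}$, and replace $f$ by
$e^{\mu t}f(t,e^{-\mu t}y,e^{-\mu t}z)-\mu y$. This preserves
\eqref{rbsde}, \eqref{pen}, the hypotheses, the spaces and convergence in them
(for $K$, integrate by parts).

Under (H), if $(Y,Z)\in\EE^p$ and $R_t=f(t,Y_t,Z_t)-f(t,Y_t,0)$, then
H\"older's inequality gives
\begin{equation}\label{zpart}
\Big\|\int_0^T|R_t|\,dt\Big\|_p+E\int_0^T|R_t|^r\,dt\le c<\infty
\end{equation}
for a fixed $r>1$. For $p>1$ use (H2) and $r=p\wedge2$; for $p=1$ use (Z) and
$1<r<1/\alpha$. The bound depends on $(Y,Z)$ only through upper bounds for
$\|Y\|_{\SM^q}$ and $\|Z\|_{M^q}$, with $q=\alpha r$ if $p=1$.

\begin{definition}
For $K\in\VV^+_c$, a solution of BSDE$(\xi,f+dK)$ is a pair
$(Y,Z)\in\SM\times M$ with $\int_0^T|f(t,Y_t,Z_t)|\,dt<\infty$ a.s.\ that
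satisfies the first line of \eqref{rbsde}. If the second line holds as well,
$(Y,Z,K)$ is a solution of RBSDE$(\xi,f,L)$.
\end{definition}

Here is the one result that we quote. For $p>1$ it is \cite[Theorem 4.2 and
Remark 4.3]{BDHPS}. For $p=1$ see \cite[Theorem 6.3]{BDHPS} and, for the
pathwise form of (H5) used here, \cite[Section 4]{Fan2}.

\begin{theorem}\label{bsde}
Under {\rm(H)}, the nonreflected equation {\rm BSDE}$(\xi,f)$ has a solution
in $\EE^p$.
\end{theorem}

\section{A priori estimates}\label{s3}

All our estimates concern nonnegative processes of the form
\begin{equation}\label{form}
U_t=U_0+C_t-A_t+\int_0^tW_s\,dB_s,\qquad A,C\in\VV^+_c,\quad W\in M.
\end{equation}
The first lemma is essentially the classical theory of nonnegative
submartingales.

\begin{lemma}\label{sub}
Let $U\ge0$ be of the form \eqref{form} and let $p\ge1$.
\begin{enumerate}
\item[\rm(i)] If $U^*+A_T\in\BL^r$ for some $r>0$, then
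$\|W\|_{M^r}^2\le c_r\|U\|_{\SM^r}\|U^*+A_T\|_r$.
\item[\rm(ii)] If $U$ is of class {\rm(D)} and $\eta=U_T+A_T\in\BL^p$, then
$U_\tau\le E(\eta|\FF_\tau)$ for $\tau\in\TT$, and
\begin{equation}\label{est}
\|U\|_{\SM^q}+\|W\|_{M^q}+\|C_T\|_p\le c\|\eta\|_p,\qquad c=c(p,q).
\end{equation}
\item[\rm(iii)] If $p>1$, $U\in\SM^p$ and $dA\le dA'+\kappa|W|\,dt$ for some
$A'\in\VV^{+,p}_c$ and $\kappa\ge0$, then \eqref{est} holds with
$\eta=U_T+A'_T$ and $c=c(p,\kappa,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_k=\inf\{t:\int_0^t|W_s|^2ds\ge k\}\wedge T$ and
$I_k=\int_0^{\tau_k}|W_s|^2ds$.

(i) Since $U\,dC\ge0$, It\^o's formula for $U^2$ gives
\[
I_k\le(U^*)^2+2U^*A_T+2\Big|\int_0^{\tau_k}U_sW_s\,dB_s\Big|.
\]
By the Burkholder--Davis--Gundy (BDG) inequality, the moment of order $r/2$ of
the last term is at most
$cE[(U^*)^{r/2}I_k^{r/4}]\le\varepsilon EI_k^{r/2}+c_\varepsilon E(U^*)^r$.
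Taking $\varepsilon$ small we get $EI_k^{r/2}\le cE[(U^*(U^*+A_T))^{r/2}]$.
Let $k\to\infty$ and apply the Cauchy--Schwarz inequality.

(ii) The local submartingale $U+A$ is of class (D), so
$U_\tau+A_\tau\le E(\eta|\FF_\tau)$. Doob's inequality, or \eqref{weak} if
$p=1$, bounds $U$. Then (i) with $r=q$ bounds $W$. To bound $C_T$, use
$C_T\le\eta-\int_0^TW\,dB$ and BDG if $p>1$, and
$EC_{\tau_k}\le E(U_{\tau_k}+A_{\tau_k})\le E\eta$ if $p=1$.

(iii) We may assume $W\in M^p$: otherwise stop at $\tau_k$ and let
$k\to\infty$, noting that $U_{\tau_k}\to U_T$ in $\BL^p$. Part (ii) holds on
every interval $[s,t]$ with the same constant $c$. If
$c\kappa\sqrt{t-s}\le1/2$, it yields
\[
\Big\|\sup_{[s,t]}U\Big\|_p+\|\one_{[s,t]}W\|_{M^p}+\|C_t-C_s\|_p
\le c\|U_t+A'_T\|_p+\tfrac12\|\one_{[s,t]}W\|_{M^p}.
\]
Absorb the last term and iterate backwards from $T$ over finitely many such
intervals.
\end{proof}

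\begin{lemma}\label{tanaka}
Assume {\rm(H)}. Let $(Y,Z)$ solve {\rm BSDE}$(\xi,f+dK)$ and let
$X=X_0+V+\int_0^\cdot H\,dB$ with $V\in\VV_c$, $H\in M$. Then $U=|Y-X|$ is of
the form \eqref{form} with $|W|=|Z-H|$ and
\[
dA=2|f(t,X_t,Z_t)|\,dt+d|V|+2\cdot\one_{\{Y>X\}}\,dK,\qquad
dC\ge|f(t,Y_t,Z_t)|\,dt+dK.
\]
\end{lemma}

\begin{proof}
The process $A$ is finite by (H1), (H2) and (H5). Let $\theta=1$ on $\{Y>X\}$
and $\theta=-1$ elsewhere. By Tanaka's formula, with a local time
$\Lambda\in\VV^+_c$,
\[
dU=-\theta f(t,Y,Z)\,dt-\theta\,dK-\theta\,dV+d\Lambda+\theta(Z-H)\,dB.
\]
Here $-\theta\,dK=dK-2\cdot\one_{\{Y>X\}}dK$ and $-\theta\,dV\ge-d|V|$.
Finally, by monotonicity,
\[
-\theta f(t,Y,Z)=|f(t,Y,Z)-f(t,X,Z)|-\theta f(t,X,Z)
\ge|f(t,Y,Z)|-2|f(t,X,Z)|.\qedhere
\]
\end{proof}

\begin{proposition}\label{bounds}
Assume {\rm(H)}, {\rm(H6)}, {\rm(H7)}, and let $(Y^n,Z^n)\in\EE^p$ solve
\eqref{pen}. Then
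\begin{equation}\label{unif}
\sup_{n\ge1}\Big(\|Y^n\|_{\SM^q}+\|Z^n\|_{M^q}
+\Big\|K^n_T+\int_0^T|F^n_t|\,dt\Big\|_p\Big)<\infty,
\end{equation}
and the family $\{Y^n_\tau:n\ge1,\ \tau\in\TT\}$ is uniformly integrable.
\end{proposition}

\begin{proof}
Take $X$ from (H7). By Tanaka's formula $X^+$ is of the form \eqref{form} with
$A=|V|$ and $W=\one_{\{X>0\}}H$, and $C_T\in\BL^p$ by Lemma \ref{sub}(ii).
Monotonicity gives $|f(t,X^+_t,0)|\le|f(t,0,0)|+f^-(t,X_t,0)$. Replacing $X$
by $X^+$, we may therefore assume that $\int_0^T|f(t,X_t,0)|\,dt\in\BL^p$.

Apply Lemma \ref{tanaka} to $U^n=|Y^n-X|$. The measure $dK^n$ vanishes on
$\{Y^n>X\}$ because $X\ge L$. Thus
\[
dA^n=2|f(t,X_t,Z^n_t)|\,dt+d|V|,\qquad |W^n|=|Z^n-H|,\qquad
C^n_T\ge K^n_T+\int_0^T|F^n_t|\,dt.
\]
If $p>1$, then
$dA^n\le2(|f(t,X_t,0)|+\lambda|H_t|)\,dt+d|V|+2\lambda|W^n_t|\,dt$. Since
$U^n_T=|\xi-X_T|$, Lemma \ref{sub}(iii) gives \eqref{unif}, and uniform
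integrability follows.

If $p=1$, then by (Z) there is $\zeta\in\BL^1$, independent of $n$, such that
\[
\eta_n:=U^n_T+A^n_T\le\zeta+2\gamma\int_0^T|W^n_t|^\alpha\,dt.
\]
Hence $E\eta_n<\infty$, and \eqref{est} with $q=\alpha$ gives
$E\eta_n\le E\zeta+c(E\eta_n)^\alpha$. So $\sup_nE\eta_n<\infty$, and
\eqref{unif} follows from \eqref{est}. In particular the integrals
$\int_0^T|W^n_t|^\alpha dt$ are bounded in $\BL^r$ for $1<r<1/\alpha$, so
$\{\eta_n\}$ is uniformly integrable. It remains to note that
$|Y^n_\tau|\le|X_\tau|+E(\eta_n|\FF_\tau)$.
\end{proof}

\section{Comparison and uniform convergence}\label{s4}

One comparison principle serves both the penalized and the reflected
equations.

\begin{proposition}\label{comp}
Assume {\rm(H2)}, {\rm(H3)}. Let $(Y^i,Z^i)$ solve {\rm BSDE}$(\xi,f+dK^i)$,
$i=1,2$, where $dK^1\le dK^2$ on $\{Y^1>Y^2\}$. Then $Y^1\le Y^2$ in each of
the following cases:
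\begin{enumerate}
\item[\rm(a)] $Y^1,Y^2\in\SM^r$ for some $r>1$;
\item[\rm(b)] {\rm(Z)} holds, $Y^1,Y^2$ are of class {\rm(D)} and
$Z^1,Z^2\in M^\beta$ for some $\beta>\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Tanaka's formula and monotonicity, $U=(Y^1-Y^2)^+$ is of the form
\eqref{form} with $U_T=0$, $W=\one_{\{U>0\}}(Z^1-Z^2)$ and
\[
dA=\one_{\{U>0\}}|f(t,Y^1,Z^1)-f(t,Y^1,Z^2)|\,dt\le\lambda|W|\,dt.
\]
If $U\in\SM^r$ for some $r>1$, Lemma \ref{sub}(iii) with exponent $r$ and
$A'=0$ gives $U=0$. This settles (a). In case (b) we may take $\beta<1$. Then
\[
A_T\le2\gamma\int_0^T(g_t+|Y^1_t|+|Z^1_t|+|Z^2_t|)^\alpha\,dt
\in\BL^{\beta/\alpha},
\]
so $U\in\SM^{\beta/\alpha}$ by Lemma \ref{sub}(ii), and again $U=0$.
\end{proof}

The next result is the main step. Neither $f$ nor $p$ appears in it.

\begin{proposition}\label{conv}
Let $L$ satisfy {\rm(H6)}, with $L^+$ of class {\rm(D)}. Let $Y^n\in\SM$,
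$n\ge1$, be of class {\rm(D)} and satisfy \eqref{pen} with some $Z^n\in M$ and
some processes $F^n$. Suppose that
\begin{enumerate}
\item[\rm(a)] $Y^n$ increases pointwise to a finite process $Y$,
\item[\rm(b)] $\sup_nEK^n_T<\infty$,
\item[\rm(c)] $\{F^n\}$ is uniformly integrable with respect to $dt\otimes P$.
\end{enumerate}
Then $(Y-Y^n)^*\to0$ a.s., $Y$ is continuous, and $Y\ge L$.
\end{proposition}

\begin{proof}
By \eqref{pen}, the local martingale $\int_0^\cdot Z^n\,dB$ is of class (D).
So for $\sigma\le\tau$ in $\TT$,
\begin{equation}\label{stop}
E(Y^n_\sigma-Y^n_\tau)=E\int_\sigma^\tau F^n_t\,dt+E(K^n_\tau-K^n_\sigma).
\end{equation}
Put $N^n=(L-Y^n)^+$ and note that $N^n_T=0$.

\smallskip
\emph{Step 1: $\delta_n:=\sup_{\sigma\in\TT}EN^n_\sigma\to0$.}
Let $\{\sigma_n\}$ be any sequence in $\TT$ and let
\[
\tau_n=\inf\{t\ge\sigma_n:N^n_t\le n^{-1/2}\}\le T.
\]
On $[\sigma_n,\tau_n)$ the process $K^n$ grows at rate at least $\sqrt n$, so
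$E(\tau_n-\sigma_n)\le n^{-1/2}EK^n_T\to0$. If $\sigma_n<\tau_n$, then
$L>Y^n\ge Y^1$ on all of $[\sigma_n,\tau_n]$. Hence $N^n$ and $L-Y^n$ always
have the same increment over this interval, and \eqref{stop} gives
\[
EN^n_{\sigma_n}\le n^{-1/2}+E|L_{\sigma_n}-L_{\tau_n}|
+E\int_{\sigma_n}^{\tau_n}|F^n_t|\,dt.
\]
The last term tends to $0$ by (c). The variables $L_{\sigma_n}-L_{\tau_n}$
tend to $0$ in probability, since the paths of $L$ are uniformly continuous.
They are uniformly integrable, since they do not change when $L$ is replaced
by $L\vee Y^1$, which is of class (D). Thus $EN^n_{\sigma_n}\to0$. As
$\{\sigma_n\}$ was arbitrary, $\delta_n\to0$.

\smallskip
\emph{Step 2: uniform convergence.}
Fix $\varepsilon>0$ and $m>n$. Put $D=Y^m-Y^n$, so that $D\ge0$ and $D_T=0$,
and let
\[
\sigma=\inf\{t:D_t\ge2\varepsilon\}\wedge T,\qquad
\tau=\inf\{t\ge\sigma:D_t\le\varepsilon+N^n_t\}\le T.
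\]
Then $D_\sigma-D_\tau\ge\varepsilon\one_{\{D^*\ge2\varepsilon\}}-N^n_\tau$.
On $[\sigma,\tau)$ we have $Y-Y^n>\varepsilon$ and $Y^m>Y^n+N^n\ge L$; in
particular $K^m_\tau=K^m_\sigma$. Subtracting \eqref{stop} for $n$ from
\eqref{stop} for $m$, we obtain
\[
\varepsilon P(D^*\ge2\varepsilon)
\le\delta_n+E\int_\sigma^\tau(F^m_t-F^n_t)\,dt
\le\delta_n+2\sup_kE\int_0^T\one_{\{Y_t-Y^n_t>\varepsilon\}}|F^k_t|\,dt.
\]
The right side does not depend on $m$, and it tends to $0$ as $n\to\infty$ by
Step 1, (a) and (c). Since $D^*\uparrow(Y-Y^n)^*$ as $m\to\infty$, it follows
that $(Y-Y^n)^*\to0$ in probability, and then a.s.\ by monotonicity. So $Y$ is
continuous. Finally $E(L_t-Y_t)^+\le\delta_n\to0$ for each $t$, so $Y\ge L$.
\end{proof}

\section{Existence and uniqueness results for $p\ge1$}\label{s5}

The two statements below are, respectively, Propositions 5.2 and 6.1 and
Theorems 5.3 and 6.4 of \cite{Kl}.

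\begin{proposition}\label{uniq}
Under {\rm(H2)} and {\rm(H3)}, any two solutions of {\rm RBSDE}$(\xi,f,L)$
with $Y\in\bigcup_{r>1}\SM^r$ coincide. If {\rm(Z)} also holds, so do any two
solutions with $Y$ of class {\rm(D)} and $Z\in\bigcup_{\beta>\alpha}M^\beta$.
\end{proposition}

\begin{proof}
On $\{Y^1>Y^2\}$ we have $Y^1>L$, hence $dK^1=0$. Proposition \ref{comp} and
symmetry give $Y^1=Y^2$. The martingale parts then agree, so $Z^1=Z^2$ a.e.,
and the equation gives $K^1=K^2$.
\end{proof}

\begin{theorem}\label{main}
Let $p\ge1$. Assume {\rm(H1)--(H6)}, and {\rm(Z)} if $p=1$.
\begin{enumerate}
\item[\rm(i)] {\rm RBSDE}$(\xi,f,L)$ has a solution with $(Y,Z)\in\EE^p$ and
$K\in\VV^{+,p}_c$ if and only if {\rm(H7)} holds. This solution is unique.
\item[\rm(ii)] If {\rm(H7)} holds, then for each $n$ equation \eqref{pen} has
a unique solution $(Y^n,Z^n)\in\EE^p$, and
\[
\|Y^n-Y\|_{\SM^q}+\|Z^n-Z\|_{M^q}+\|K^n-K\|_{\SM^q}\to0,
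\]
with $q=p$ if $p>1$, and for every $q\in(0,1)$ if $p=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness in (i) follows from Proposition \ref{uniq}.

\smallskip
\emph{Necessity.} Let $(Y,Z,K)$ be a solution as in (i), and apply Lemma
\ref{tanaka} with $X=0$. Then
$A_T\le2\int_0^T|f(t,0,Z_t)|\,dt+2K_T$, which is in $\BL^p$ by (H1) and
\eqref{zpart}. Lemma \ref{sub}(ii) gives
$\int_0^T|f(t,Y_t,Z_t)|\,dt\in\BL^p$, and then
$\int_0^T|f(t,Y_t,0)|\,dt\in\BL^p$ by \eqref{zpart}. So (H7) holds with $X=Y$.

\smallskip
\emph{Sufficiency and} (ii). Assume (H7). Then $L^+$ is of class (D) and
$\int_0^TL^+_t\,dt\in\BL^p$, so the generator $f(t,y,z)+n(L_t-y)^+$ satisfies
(H). By Theorem \ref{bsde}, equation \eqref{pen} has a solution in $\EE^p$. If
$n\le m$, then $dK^n\le dK^m$ on $\{Y^n>Y^m\}$. Hence Proposition \ref{comp}
shows that this solution is unique and that $Y^n$ increases to some process
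$Y$. By \eqref{unif} and monotone convergence, $(Y-Y^1)^*\in\BL^q$.

The processes $f(t,Y^1_t,0)-f(t,Y^n_t,0)$ are nonnegative and increase with
$n$. Their integrals over $[0,T]$ are bounded in $\BL^p$ by \eqref{unif} and
\eqref{zpart}. By monotone convergence again,
\[
G_t:=\sup_n|f(t,Y^n_t,0)|\quad\text{satisfies}\quad\int_0^TG_t\,dt\in\BL^p.
\]
By \eqref{zpart}, the processes $F^n-f(\cdot,Y^n,0)$ are bounded in
$\BL^r(dt\otimes P)$ for some $r>1$. So $\{F^n\}$ is uniformly integrable, and
Proposition \ref{conv} applies: $Y$ is continuous, $Y\ge L$ and
$(Y-Y^n)^*\to0$ a.s. Since $(Y-Y^n)^*\le(Y-Y^1)^*$, we get $Y^n\to Y$ in
$\SM^q$. By the last assertion of Proposition \ref{bounds}, $Y$ is of
class (D).

For $m>n$ the process $Y^m-Y^n\ge0$ is of the form \eqref{form} with
$W=Z^m-Z^n$ and $A=K^m+\int_0^\cdot|F^m_t-F^n_t|\,dt$. Lemma \ref{sub}(i) and
\eqref{unif} give
\[
\|Z^m-Z^n\|^2_{M^q}\le c\|Y-Y^n\|_{\SM^q},
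\]
so $Z^n$ converges in $M^q$ to some $Z$. Next,
\[
\int_0^T|F^n_t-f(t,Y_t,Z_t)|\,dt\le\lambda\int_0^T|Z^n_t-Z_t|\,dt
+\int_0^T|f(t,Y^n_t,Z_t)-f(t,Y_t,Z_t)|\,dt.
\]
The last integrand tends to $0$ by (H4) and is at most $2G_t+2\lambda|Z_t|$,
so the right side tends to $0$ in $\BL^q$. By \eqref{pen} and BDG, $K^n$
therefore converges in $\SM^q$ to
\[
K_t:=Y_0-Y_t-\int_0^tf(s,Y_s,Z_s)\,ds+\int_0^tZ_s\,dB_s.
\]
Thus $K\in\VV^+_c$ and $(Y,Z)$ solves BSDE$(\xi,f+dK)$. Moreover
$K_T\in\BL^p$ by \eqref{unif} and Fatou's lemma.

Finally, pass to a subsequence along which $(K^n-K)^*\to0$ a.s. Then
$dK^n\to dK$ weakly on $[0,T]$, a.s. Since $Y-L$ is continuous and $dK^n$ is
carried by $\{Y^n<L\}$,
\[
0\le\int_0^T(Y_t-L_t)\,dK_t=\lim_n\int_0^T(Y_t-L_t)\,dK^n_t
\le\lim_n\,(Y-Y^n)^*K^n_T=0.
\]
Hence $(Y,Z,K)$ solves RBSDE$(\xi,f,L)$.
\end{proof}

In \cite[Theorem 6.4]{Kl}, hypothesis (Z) is listed in part (i) and is used,
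though not repeated, in part (ii). It cannot be omitted there.

\begin{example}
Let $d=p=1$, $\xi=0$, $L=0$ and $f(t,y,z)=z$, so that (H1)--(H7) hold. The
process
\[
\Gamma_t=\exp\Big(\int_0^t\frac{dB_s}{T-s}
-\frac12\int_0^t\frac{ds}{(T-s)^2}\Big),\qquad t<T,
\]
is a positive martingale, so $\sup_{t<T}\Gamma_t\in\BL^q$ for all $q<1$. Put
$U_t=(T-t)\Gamma_t=E(\int_t^T\Gamma_s\,ds\,|\,\FF_t)$ and $U_T=0$. Then
$(U,\Gamma)\in\EE^1$, $U\ge0$ and $dU=-\Gamma\,dt+\Gamma\,dB$. Hence
$(Y^n,Z^n)=(nU,n\Gamma)$ solves \eqref{pen}, but $Y^n_0=nT\to\infty$.
\end{example}

\end{document}
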